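\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{btheorem}{Theorem}
\newtheorem{adefinition}{Definition}[section]
\newtheorem{aproposition}[adefinition]{Proposition}

\title{\textbf{The zero divisor problem for locally analytic distribution algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

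\begin{document}
\maketitle

\begin{abstract}
For a compact Lie group $G$ over an arbitrary finite extension $L$ of $\Qp$ we prove that the algebra of locally $L$-analytic distributions on $G$ has no zero divisors if and only if $G$ is torsion-free. For such groups we deduce the existence of a skew field of fractions, the solvability of all non-zero convolution equations, and an Euler characteristic formula for coadmissible modules.
\end{abstract}

\tableofcontents

\section{Introduction}

The zero divisor problem asks whether a convolution algebra of a torsion-free group is an integral domain. For the Iwasawa algebra of a compact $p$-adic Lie group the answer is positive. This is due to Lazard \cite{La2} for $p$-valued groups and to Neumann \cite{N} in general; Ardakov and Brown \cite{AB} treated coefficients in $\mathbb{F}_p$. The usual notion of rank in non-commutative Iwasawa theory rests on this fact.

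In this article we answer the same question for the much larger algebra $D(G,K)$ of $K$-valued locally $L$-analytic distributions on a compact Lie group $G$ over a finite extension $L$ of $\Qp$. The following cases were known. If $L=\Qp$ and $G$ is uniform, Schneider and Teitelbaum \cite[Thm.\ 4.5]{ST3} construct multiplicative norms on $D(G,K)$. For $L\neq\Qp$ the algebra $D(G,K)$ is a quotient of its $\Qp$-analytic counterpart and this method breaks down: already for $G=o_L$ the relations are linear forms in logarithms, whose leading terms at radii close to $1$ involve only $p$-th powers of the variables. The group $o_L$ is dealt with in \cite{ST1} by a different method, namely the Lubin-Tate uniformization of its character variety. Finally, integrality of certain distribution algebras was taken for granted in Frommer's work \cite{Fr} on principal series. Orlik and Strauch \cite{OS} noticed the gap and gave a proof for the unipotent groups which occur there. As far as we know the problem remained open even for congruence subgroups of $\mathrm{SL}_2(o_L)$ with $L\neq\Qp$.

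Let $\fg$ be the Lie algebra of $G$. We also allow partial analyticity conditions. For a $G$-stable subspace $\fa\subseteq K\otimes_L\fg$ we let $D^\fa(G,K)$ be the quotient of $D(G,K)$ by the closed ideal generated by $\fa$.

\begin{btheorem}[Theorem \ref{thm:main}]
The algebra $D(G,K)$ is a domain if and only if $G$ is torsion-free. More generally, $D^\fa(G,K)$ is a domain if and only if $G$ is torsion-free and $\fa\cap\fg=0$.
\end{btheorem}

There is no restriction on $p$ or on the ramification of $L$, and $G$ need not admit a $p$-valuation. For $G=\Zp^n$ the $D^\fa(G,K)$ are rings of functions on character varieties of the kind studied in \cite{ST1} and \cite{KS}. Our argument makes no use of $p$-divisible groups.

In section \ref{sec:completions} we approximate the distribution algebra by crossed products $B=A*(G/N)$ of a completed enveloping algebra $A$ with a finite group. Such descriptions go back to Frommer and Kohlhaase \cite{Fr,Ko}, see also \cite{Sc,AW}; we use the form given to them by Ardakov \cite{A}. What matters here is that $N$ consists of \emph{all} elements whose logarithm can be exponentiated in $A$. The main observation is Prop.\ \ref{prop:cyclic}: for each single $g\in G\setminus N$ the subalgebra generated by $A$ and $g$ is a non-commutative Tate algebra, in which the coordinate $\log g$ of $A$ has been replaced by $g-1$. We never need a good norm on $B$ itself. The fibre of a projective $B$-module at the augmentation of $A$ is a representation of $G/N$, and these cyclic subalgebras suffice to compute its character. It is a multiple of the regular character. The passage from the resulting divisibility of ranks to the absence of zero divisors is the classical one of Walker, Brown, and Farkas and Snider \cite{W,Br,FS}.

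In section \ref{sec:application} we draw two consequences, assuming $G$ torsion-free and $K\subseteq\Cp$ discretely valued. The first is a $p$-adic, non-commutative analogue of the Ehrenpreis-Malgrange theorem on convolution equations for entire functions.

\begin{btheorem}[Theorem \ref{thm:solve}]
For every non-zero $\mu\in D(G,K)$, convolution with $\mu$ is surjective on the space of locally $L$-analytic functions on $G$.
\end{btheorem}

The second extends Howson's rank formula \cite{H} from Iwasawa modules to the duals of admissible locally analytic representations.

\begin{btheorem}[Prop.\ \ref{prop:Ore} and Theorem \ref{thm:Euler}]
The algebra $D=D(G,K)$ has a skew field of fractions $Q$. For every coadmissible left $D$-module $M$ and every continuous finite dimensional right $D$-module $W$ we have
\[
\sum_i(-1)^i\dim_K\Tor_i^D(W,M)=\dim_KW\cdot\dim_Q(Q\otimes_DM),
\]
all terms being finite.
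\end{btheorem}

For groups with torsion one might expect, by analogy with Moody's theorem \cite{M}, that the denominators of ranks divide the least common multiple of the orders of the finite subgroups. We show in section \ref{sec:torsion} that this is false for $[L:\Qp]=2$ and large $K$.

\section{Notation}

Let $L$ be a finite extension of $\Qp$ with ring of integers $o_L$ and prime element $\pi_L$. Let $K$ be a spherically complete extension of $L$; see Remark \ref{rem:K} for other fields. We put $\varpi:=|p|^{1/(p-1)}$, so that $|p|\varpi=\varpi^p$. A \emph{domain} is a non-zero, possibly non-commutative ring without zero divisors. For a noetherian domain $S$ we write $\rk_S$ for the dimension after base change to its skew field of fractions.

All norms are ultrametric. A family $(v_i)$ of non-zero vectors is orthogonal if $\|\sum c_iv_i\|=\max|c_i|\|v_i\|$ for all finite sums. It is an orthogonal basis if, in addition, its span is dense. In a finite dimensional normed $K$-vector space every orthogonal family extends to an orthogonal basis (\cite[2.4.1, 2.4.4]{BGR}).

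Let $G$ be a compact locally $L$-analytic group of dimension $n$ with Lie algebra $\fg$, and put $\fg_K:=K\otimes_L\fg$. The logarithm is a locally analytic map $\log:G\to\fg$ defined on all of $G$ (\cite[III.7.6]{Bo}). It is equivariant for conjugation, satisfies $\log g^m=m\log g$, and is inverse to $\exp$ near $1$. In particular it vanishes exactly at the torsion elements.

The space $C^{an}(G,K)$ of locally $L$-analytic functions is reflexive, and its strong dual $D(G,K)$ is a Fr\'echet algebra. The Dirac distributions satisfy $\delta_g\delta_h=\delta_{gh}$ and span a dense subspace. For a Banach space $E$, the formula $F(g)=\phi(\delta_g)$ gives a bijection between locally analytic maps $F:G\to E$ and continuous linear maps $\phi:D(G,K)\to E$. For all this see \cite[\S2 and Lem.\ 3.1]{ST2}. We map $U(\fg_K)$ to $D(G,K)$ by $x(f):=\frac{d}{dt}f(\exp tx)_{|t=0}$ for $x\in\fg$.

We fix a $G$-stable $K$-subspace $\fa\subseteq\fg_K$. It is an ideal, and we put $\fh:=\fg_K/\fa$ and $d:=\dim_K\fh$. The main case is $\fa=0$.

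\section{Banach completions}\label{sec:completions}

Up to the end of section \ref{sec:ranks} we \textbf{assume that $G\neq1$ is torsion-free and that $\fa\cap\fg=0$}. We view $\fg$ as an $L$-subalgebra of $\fh$. For $\ell\ne p$ a pro-$\ell$ Sylow subgroup of $G$ meets an open pro-$p$ subgroup trivially. It is therefore finite, hence trivial. So $G$ is a pro-$p$ group.

\subsection{Norms on the Lie algebra}

Choose a $G$-stable $o_L$-lattice in $\fg$. Since $G$ is pro-$p$, this lattice has a basis $e_1,\dots,e_n$ such that
\[
(\Ad(g)-1)e_i\in\sum_{j>i}o_Le_j+\pi_L\sum_jo_Le_j\qquad\text{for all }g\in G.
\]
Put $\theta:=|\pi_L|^{1/n}<1$. For a real number $R>0$ let $\|\ \|_R$ be the norm on $\fg_K$ for which the $e_i$ are orthogonal with $\|e_i\|_R=R\theta^i$. We have $\|(\Ad(g)-1)e_i\|_R\le\theta\|e_i\|_R$. We give $\fh$ the quotient norm, and we measure elements of $\fg$ in $\fh$ unless stated otherwise. Let $\tau(g)$ be the operator norm of $\Ad(g)-1$ on $\fh$. It does not depend on $R$ and satisfies
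\begin{equation}\label{f:theta}
\tau(g)\le\theta<1\qquad\text{for all }g\in G.
\end{equation}
In particular $G$ acts isometrically. We define
\[
N_R:=\{g\in G:\|\log g\|_R<\varpi\}.
\]

\begin{lemma}\label{lem:N}
For all sufficiently large $R$ we have:
\begin{itemize}
\item[i.] $\|[x,y]\|_R<\|x\|_R\|y\|_R$ for non-zero $x,y$, both in $\fg_K$ and in $\fh$.
\item[ii.] $N_R$ is an open normal subgroup of $G$. On it $\exp\circ\log$ is the identity, the group law is given by the Hausdorff series, and $\Ad(h)=e^{\ad(\log h)}$.
\item[iii.] If $g\in G\setminus N_R$ has order $m$ in $G/N_R$, then
\[
\varpi^p\le\|\log g^m\|_R<\varpi\qquad\text{and}\qquad\tau(g)<\varpi^{p/m}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
i. The bracket is bounded. The left hand side is linear and the right hand side quadratic in $R$.

ii. By our two assumptions the continuous function $\|\log(\cdot)\|_1$ vanishes only at $1$. By compactness, for every open neighbourhood $H$ of $1$ there is $c_H>0$ with
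\begin{equation}\label{f:lower}
\|\log g\|_R\ge c_HR\qquad\text{for all }g\in G\setminus H.
\end{equation}
Hence for large $R$ the set $N_R$ lies in an open subgroup on which the three asserted formulas hold. By i.\ the Hausdorff series converges on the open ball of radius $\varpi$ in $\fh$ and preserves it (\cite[II.8]{Bo}). So $N_R$ is a subgroup. It is visibly open and normal.

iii. The number $m\geq p$ is a power of $p$. The bounds for $\|\log g^m\|_R$ say that $g^m\in N_R$ and $g^{m/p}\notin N_R$. For the last inequality consider the open set $H:=\{g:\tau(g)<\varpi\}$, which is independent of $R$. If $g\in H$, then $\tau(g)<\varpi\le\varpi^{p/m}$. If $g\notin H$, then \eqref{f:lower} gives $|m|c_HR<\varpi$. So $m$ tends to infinity with $R$, uniformly in $g\notin H$. Thus $\varpi^{p/m}>\theta$ for large $R$, and we conclude by \eqref{f:theta}.
\end{proof}

From now on $R$ is always so large that Lemma \ref{lem:N} applies. We often drop it from the notation.

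\subsection{The crossed product}\label{sec:crossed}

Let $y_1,\dots,y_d$ be an orthogonal basis of $\fh$. Define a norm on $U(\fh)$ by
\begin{equation}\label{f:PBW}
\Big\|\sum_\alpha c_\alpha y_1^{\alpha_1}\cdots y_d^{\alpha_d}\Big\|:=\max_\alpha|c_\alpha|\prod_i\|y_i\|_R^{\alpha_i}.
\end{equation}
Reordering a word in the $y_i$ with the help of Lemma \ref{lem:N}.i shows, by induction on its length, that its norm is at most the product of the norms of its letters. So \eqref{f:PBW} is submultiplicative. It is then the largest submultiplicative norm with $\|1\|=1$ which extends the norm of $\fh$. Consequently it does not depend on the ordered orthogonal basis. The same construction applies to $U(\fg_K)$. Extending an orthogonal basis of $\fa$ to one of $\fg_K$ we see that every element of $U(\fh)$ lifts to an element of $U(\fg_K)$ of the same norm.

Let $A=A_R$ be the completion of $U(\fh)$. It is a quasi-abelian Tate algebra in the sense of Definition \ref{def:Tate}. Each $g\in G$ acts on $A$ by an isometric automorphism $\sigma_g$. Expanding $\sigma_g$ of a monomial gives
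\begin{equation}\label{f:sigma}
\|\sigma_g(a)-a\|\le\tau(g)\|a\|\qquad\text{for all }a\in A.
\end{equation}

For $h\in N$ the series $\beta(h):=e^{\log h}$ converges to a unit of norm $1$ in $A$. By Lemma \ref{lem:N}.ii and \cite[II.8]{Bo} the map $\beta$ is a homomorphism, and conjugation by $\beta(h)$ equals $\sigma_h$. Moreover $\sigma_g(\beta(h))=\beta(ghg^{-1})$. We define
\[
B=B_R:=(A\rtimes G)\big/\big(h-\beta(h):h\in N\big),
\]
where $A\rtimes G$ is the skew group ring. The elements $\gamma(h):=\beta(h)^{-1}h$ form a group which centralizes $A$ and is normalized by $G$. Let $t$ run over representatives of $G/N$. Then the $\gamma(h)t$ are an $A$-basis of $A\rtimes G$, and the above ideal is the $A$-span of the $(\gamma(h)-1)t$. Therefore
\begin{equation}\label{f:free}
B=\bigoplus_tAt=\bigoplus_ttA
\end{equation}
is free of rank $[G:N]$ over $A$ on either side. It is a Banach algebra for the maximum norm. The augmentations of $A$ and of $G$ define a homomorphism $B\to K$.

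\subsection{Comparison with the distribution algebra}

\begin{proposition}\label{prop:factor}
\begin{itemize}
\item[i.] There is a continuous algebra homomorphism $\iota_R:D^\fa(G,K)\to B_R$ with dense image which sends $\delta_g$ to $g$.
\item[ii.] Let $\phi:D^\fa(G,K)\to E$ be a continuous linear map into a Banach space. For all sufficiently large $R$ we have $\phi=\phi_R\circ\iota_R$ with a continuous linear map $\phi_R:B_R\to E$. If $\phi$ is a homomorphism into a Banach algebra, then so is $\phi_R$.
\end{itemize}
\end{proposition}

\begin{proof}
i. The map $G\to B$ sends $\exp(x)g$ to $e^xg$ for small $x\in\fg$, so it is locally $L$-analytic. The corresponding continuous linear map $D(G,K)\to B$ is multiplicative because the Dirac distributions span a dense subspace. It restricts to the projection $\fg_K\to\fh$. Hence it factors through $D^\fa(G,K)$, and its image contains $U(\fh)$ and the image of $G$.

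ii. View $\phi$ as a map on $D(G,K)$ and put $F(g):=\phi(\delta_g)$. The maps
\[
(s,g)\mapsto F(\exp(s_1e_1)\cdots\exp(s_ne_n)g)\qquad\text{and}\qquad(x,g)\mapsto F(\exp(x)g)
\]
are locally analytic near the compact set $\{0\}\times G$. We cover this set by finitely many polydisks on which they are given by convergent power series. We obtain constants $c,r>0$ and a neighbourhood $\mathcal{U}$ of $0$ in $\fg$ such that, \emph{for all} $g\in G$,
\begin{align}
\|\phi(e_1^{\alpha_1}\cdots e_n^{\alpha_n}\delta_g)\|&\le c\,|\alpha!|\,r^{-(\alpha_1+\dots+\alpha_n)}&&\text{for all }\alpha,\label{f:Cauchy}\\
F(\exp(x)g)&=\sum_{k\ge0}\frac{\phi(x^k\delta_g)}{k!}&&\text{for all }x\in\mathcal{U}.\label{f:Taylor}
\end{align}
Let $R$ be so large that $R\theta^n\ge r^{-1}$ and $\log N_R\subseteq\mathcal{U}$. By \eqref{f:Cauchy} the map $u\mapsto\phi(u\delta_g)$ is bounded on $U(\fg_K)$. It vanishes on $\fa U(\fg_K)$, so it induces a bounded map $\phi_g:A\to E$. Put $\phi_R(\sum_ta_tt):=\sum_t\phi_t(a_t)$. For $h\in N$, formula \eqref{f:Taylor} gives
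\[
\phi_R(\iota_R(\delta_{ht}))=\phi_t(\beta(h))=F(ht).
\]
So $\phi_R\circ\iota_R$ and $\phi$ agree on Dirac distributions, hence everywhere. The last assertion follows from the density in i.
\end{proof}

\section{Ranks and zero divisors}

\subsection{Cyclic subalgebras}

Fix $g\in G\setminus N$ and let $m$ be its order in $G/N$. We consider the subalgebra
\[
B_g:=\bigoplus_{j=0}^{m-1}Ag^j\subseteq B.
\]
By \eqref{f:free}, $B$ is free of finite rank as a left $B_g$-module. We put
\[
x:=\log g^m,\qquad s:=\|x\|_R,\qquad\rho:=s^{1/m},\qquad b:=g-1.
\]
Lemma \ref{lem:N}.iii gives $\varpi^p\le s<\varpi$ and $\tau(g)<\rho<1$.

\begin{lemma}\label{lem:binomial}
The polynomial $\Phi(X):=(1+X)^m-1$ has Gauss norm $\rho^m$ at the radius $\rho$.
\end{lemma}

\begin{proof}
We have to show that $|\binom mj|\rho^j\le s$ for $1\le j\le m$. Let $m/p^l$ be the largest power of $p$ dividing $j$. Then $|\binom mj|=|p|^l$ and $\rho^j\le s^{p^{-l}}$. So it suffices to note that
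\[
s^{1-p^{-l}}\ge|p|^{\frac{p}{p-1}(1-p^{-l})}=|p|^{\sum_{0\le i<l}p^{-i}}\ge|p|^l.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cyclic}
With the norm $\|\sum_{j<m}a_jb^j\|':=\max_j\|a_j\|\rho^j$, where $a_j\in A$, the algebra $B_g$ is a quasi-abelian Tate algebra.
\end{proposition}

\begin{proof}
The elements $1,b,\dots,b^{m-1}$ form an $A$-basis of $B_g$. So $\|\ \|'$ is a complete norm, which is equivalent to the one induced from $B$ and extends the one of $A$. Choose an orthogonal basis $y_1,\dots,y_d$ of $\fh$ with $y_d=x$. We show that $y_1,\dots,y_{d-1},b$ satisfy Definition \ref{def:Tate}.

\textit{Step 1: The orthogonal basis.} Let $K\langle x\rangle$ be the closure of $K[x]$ in $A$. Since $\sigma_g(x)=x$, the subalgebra $C:=\bigoplus_{j<m}K\langle x\rangle b^j$ is commutative. In it we have
\[
\Phi(b)=g^m-1=e^x-1=:T.
\]
As $s<\varpi$ we have $\|T^i-x^i\|\le(s/\varpi)s^i$ for all $i$. Hence the $T^i$ form an orthogonal basis of $K\langle x\rangle$ with $\|T^i\|=s^i$. The elements $\Phi(b)^ib^j$ with $i\geq0$ and $0\le j<m$ therefore form an orthogonal basis of $C$, with norms $\rho^{mi+j}$. By Lemma \ref{lem:binomial} the polynomial $\Phi(X)^iX^j$ is monic of degree $mi+j$ and has Gauss norm $\rho^{mi+j}$. So these polynomials form an orthogonal basis of $K[X]$. It follows that $X\mapsto b$ defines an isometry $K[X]\to C$ with dense image. Combining this with \eqref{f:PBW} we see that the monomials
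\[
y_1^{\alpha_1}\cdots y_{d-1}^{\alpha_{d-1}}b^{\alpha_d}
\]
form an orthogonal basis of $B_g$, with norms $\|y_1\|^{\alpha_1}\cdots\|y_{d-1}\|^{\alpha_{d-1}}\rho^{\alpha_d}$. In particular $\|zb\|'=\rho\|z\|'$ for all $z\in B_g$.

\textit{Step 2: Products and commutators.} For $a\in A$ we have
\begin{equation}\label{f:commute}
ba=\sigma_g(a)b+(\sigma_g(a)-a).
\end{equation}
Let $z=\sum_{j<m}a_jb^j$. Then \eqref{f:commute}, \eqref{f:sigma} and Step 1 give
\[
\|bz\|'\le\max(\rho,\tau(g))\|z\|'=\rho\|z\|'.
\]
Clearly $\|az\|'\le\|a\|\|z\|'$. So $\|ab^jz\|'\le\|a\|\rho^j\|z\|'$, which proves that $\|\ \|'$ is submultiplicative. Finally $by_i-y_ib=(\sigma_g(y_i)-y_i)(1+b)$ has norm at most $\tau(g)\|y_i\|<\rho\|y_i\|$. The commutators of the $y_i$ are covered by Lemma \ref{lem:N}.i.
\end{proof}

\subsection{A character computation}\label{sec:ranks}

By Prop.\ \ref{prop:Tate} the rings $A$ and $B_g$ are noetherian domains over which finitely generated modules have finite free resolutions. Let $S$ be one of these rings and $P$ a finitely generated projective left $S$-module. Then $P$ is stably free. Hence
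\begin{equation}\label{f:stablyfree}
\dim_K(W\otimes_SP)=\dim_KW\cdot\rk_SP
\end{equation}
for every right $S$-module $W$ of finite dimension over $K$.

\begin{proposition}\label{prop:character}
For a finitely generated projective left $B$-module $P$ and a finite dimensional right $B$-module $W$ we have
\[
[G:N]\cdot\dim_K(W\otimes_BP)=\dim_KW\cdot\rk_AP.
\]
\end{proposition}

\begin{proof}
The module $P$ is finitely generated projective over $A$ and over every $B_g$. The group $G$ acts on $V:=W\otimes_AP$ by $g(w\otimes v):=wg^{-1}\otimes gv$. The subgroup $N$ acts trivially, because its image in $B$ lies in $A$. The space of coinvariants is $W\otimes_BP$, and $\dim_KV=\dim_KW\cdot\rk_AP$ by \eqref{f:stablyfree}. The dimension of the coinvariants is the average of the character of $V$ over $G/N$. So it suffices to show that every $g\in G\setminus N$ has trace zero on $V$.

Let $m>1$ be the order of $g$ in $G/N$ and put $K':=K(\mu_m)$. For $\zeta\in\mu_m$ the map $\sum a_jg^j\mapsto\sum\zeta^ja_jg^j$ is an automorphism of $K'\otimes_KB_g$. Let $W_\zeta$ be the pullback of $K'\otimes_KW$ along it. We have
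\[
(K'\otimes_KV)/(g-\zeta)=W_\zeta\otimes_{B_g}P.
\]
By \eqref{f:stablyfree} for $S=B_g$ the dimension of the right hand side does not depend on $\zeta$. Thus all $m$-th roots of unity occur as eigenvalues of $g$ with the same multiplicity, and the trace is zero.
\end{proof}

\begin{theorem}\label{thm:Banach}
The Banach algebra $B$ is a noetherian domain. Every finitely generated left $B$-module $M$ satisfies $\rk_AM=[G:N]\cdot\rk_BM$.
\end{theorem}

\begin{proof}
By \eqref{f:free}, $B$ is noetherian on both sides. Resolve $M$ by finitely generated free $B$-modules. A sufficiently high syzygy is projective over $A$. It is then projective over $B$: an $A$-linear section $\eta$ of a surjection of $B$-modules gives the $B$-linear section $[G:N]^{-1}\sum_tt\eta t^{-1}$. So $M$ has a finite resolution by finitely generated projective $B$-modules. Prop.\ \ref{prop:character} with $W=K$ now shows that
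\begin{equation}\label{f:divisible}
\rk_AM\in[G:N]\cdot\mathbb{Z}.
\end{equation}
A non-zero left ideal of $B$ is a non-zero submodule of a free $A$-module. Its $A$-rank is positive, hence at least $[G:N]$ by \eqref{f:divisible}. Suppose that $uv=0$ with $u,v\neq0$. Then the kernel and the image of right multiplication by $v$ are both non-zero left ideals. We get $\rk_AB\ge2[G:N]$, which contradicts \eqref{f:free}. So $B$ is a domain.

Both sides of the rank formula are additive in $M$, so we may assume $M=B/J$. The case $J=0$ is clear. Otherwise $J$ contains a copy of $B$ and both sides vanish.
\end{proof}

\subsection{The main theorem}

We now drop the assumptions on $G$ and $\fa\cap\fg$.

\begin{theorem}\label{thm:main}
The algebra $D^\fa(G,K)$ is a domain if and only if $G$ is torsion-free and $\fa\cap\fg=0$.
\end{theorem}

\begin{proof}
Suppose that both conditions hold. We may assume $G\ne1$. Let $\mu,\nu$ be non-zero elements of the Fr\'echet space $D^\fa(G,K)$. Some continuous seminorm vanishes at neither of them. Apply Prop.\ \ref{prop:factor}.ii to the map into the corresponding Banach completion. We find that $\iota_R(\mu)$ and $\iota_R(\nu)$ are non-zero for large $R$. By Theorem \ref{thm:Banach} so is $\iota_R(\mu\nu)$. Hence $\mu\nu\neq0$.

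For the converse note that the maps $D(G,K)\to K[G/H]$, for $H$ open and normal, factor through $D^\fa(G,K)$. If $g\neq1$ has finite order $m$, then $(\delta_g-1)\sum_{j<m}\delta_g^j=0$. Both factors are non-zero in $K[G/H]$ for small $H$.

Finally let $0\neq x\in\fa\cap\fg$ be small and put $g:=\exp x$. By Amice's theorem $D(\Zp,K)$ is the ring of power series in $X=\delta_1-1$ which converge on the open unit disk. Pushing forward along $k\mapsto g^k$ sends $X$ to $\delta_g-1$ and $\log(1+X)$ to $x$. Let $\lambda$ be the image of $\log(1+X)/X$. Then $(\delta_g-1)\lambda=x$ vanishes in $D^\fa(G,K)$. The first factor is non-zero there as before, and $\lambda$ has augmentation $1$.
\end{proof}

\begin{remark}\label{rem:K}
If $G$ is torsion-free, then $D(G,K_0)$ is a domain for every complete extension $K_0$ of $L$, for instance for $K_0=\Cp$.
\end{remark}

\begin{proof}
It is the algebra of continuous $L$-linear maps $C^{an}(G,L)\to K_0$. So it is a subring of $D(G,K)$ for any spherically complete $K\supseteq K_0$.
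\end{proof}

\section{Applications}\label{sec:application}

In the first two subsections we \textbf{assume that $G\neq1$ is torsion-free, that $\fa=0$, and that $K\subseteq\Cp$ is discretely valued}. We write $D:=D(G,K)$.

By \cite[Thm.\ 5.1]{ST3} the algebra $D=\varprojlim_jD_j$ is Fr\'echet-Stein. The $D_j$ are noetherian Banach completions of $D$, which we take to be non-zero. By the main theorem of \cite{Sc} they can be chosen of global dimension at most $n$. We recall from \cite[\S3]{ST3} that $D_j$ is flat as a right $D$-module, that finitely generated left ideals of $D$ are closed, and that $D_j\otimes_DM$ is finitely generated over $D_j$ for every coadmissible module $M$.

\subsection{Convolution equations}

For $\mu\in D$ and $u\in C^{an}(G,K)$ we put $(\mu*u)(g):=\mu(h\mapsto u(gh))=(\delta_g\mu)(u)$.

\begin{theorem}\label{thm:solve}
For $0\ne\mu\in D$ and $f\in C^{an}(G,K)$ the equation $\mu*u=f$ has a solution $u\in C^{an}(G,K)$.
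\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} the map $\lambda\mapsto\lambda\mu$ is a continuous bijection from $D$ onto the closed left ideal $D\mu$. By the open mapping theorem the linear form $\lambda\mu\mapsto\lambda(f)$ on $D\mu$ is continuous. It extends to $D$ by the Hahn-Banach theorem, and by reflexivity the extension is evaluation at some $u\in C^{an}(G,K)$. Taking $\lambda=\delta_g$ gives $(\mu*u)(g)=f(g)$.
\end{proof}

This property characterizes torsion-free groups: if $g\neq1$ has finite order, then $(\delta_g-1)*u=1$ has no solution, as one sees by summing over the powers of $g$.

\subsection{The Euler characteristic formula}

\begin{proposition}\label{prop:Ore}
The domain $D$ satisfies the left and right Ore conditions. The map $\iota_R:D\to B_R$ is injective for large $R$.
\end{proposition}

\begin{proof}
If $D\mu\cap D\nu=0$ with $\mu,\nu\ne0$, then $D^2$ embeds into $D$ as a left module. By flatness $D_j^2$ embeds into $D_j$. Iterating produces an infinite direct sum of non-zero left ideals in the noetherian ring $D_j$, which is impossible. The right Ore condition follows by means of the anti-automorphism induced by $g\mapsto g^{-1}$.

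For $\mu\neq0$, right multiplication by $\mu$ is injective on $D$, hence by flatness on $D_j$. So $D\to D_j$ is injective. By Prop.\ \ref{prop:factor}.ii this map factors through $\iota_R$ for large $R$.
\end{proof}

Let $Q$ be the skew field of fractions of $D$.

\begin{theorem}\label{thm:Euler}
Let $M$ be a coadmissible left $D$-module and $W$ a continuous finite dimensional right $D$-module. Then $\dim_Q(Q\otimes_DM)$ is finite, the spaces $\Tor_i^D(W,M)$ are finite dimensional and vanish for $i>n$, and
\[
\sum_{i=0}^n(-1)^i\dim_K\Tor_i^D(W,M)=\dim_KW\cdot\dim_Q(Q\otimes_DM).
\]
\end{theorem}

\begin{proof}
By Prop.\ \ref{prop:Ore} and Prop.\ \ref{prop:factor}.ii we may choose $R$ so that $\iota_R$ is injective and the action on $W$ factors through $B=B_R$. The skew field of fractions $Q_B$ of $B$ then contains $Q$, and so it is flat over $D$. By continuity $\iota_R$ factors through some $D_j$. Let $P_\bullet$ be a resolution of $D_j\otimes_DM$ of length at most $n$ by finitely generated projective $D_j$-modules, and put $P'_\bullet:=B\otimes_{D_j}P_\bullet$. As $D_j$ is flat over $D$, every right $B$-module $Y$ satisfies
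\[
H_i(Y\otimes_BP'_\bullet)=\Tor_i^{D_j}(Y,D_j\otimes_DM)=\Tor_i^D(Y,M).
\]
For $Y=Q_B$ we obtain $\dim_Q(Q\otimes_DM)=\sum_i(-1)^i\rk_BP'_i$. For $Y=W$ we obtain the remaining assertions, because $\dim_K(W\otimes_BP_i')=\dim_KW\cdot\rk_BP'_i$ by Prop.\ \ref{prop:character} and Theorem \ref{thm:Banach}.
\end{proof}

\subsection{An example with torsion}\label{sec:torsion}

If $G$ has torsion, it is natural to measure a module by its rank over $D(H,K)$ divided by $[G:H]$, where $H$ is an open torsion-free subgroup. The denominators which occur are not governed by the finite subgroups of $G$.

Suppose that $[L:\Qp]=2$ and that $K\supseteq\Cp$ is spherically complete and algebraically closed. Identify $o_L$ with $\Zp^2$ and let
\[
G:=\mathbb{F}_p\times o_L\qquad\text{with}\qquad(k,a)(k',a'):=(k+k'+a_1a'_2,\,a+a').
\]
This is a locally $L$-analytic group, and $H:=\{0\}\times po_L$ is a central open subgroup of index $p^3$. All finite subgroups of $G$ have order dividing $p$.

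\begin{proposition}
There is a $D(G,K)$-module which is free of rank $p$ over $D(H,K)$. Its normalized rank is $p^{-2}$.
\end{proposition}

\begin{proof}
By \cite[Thm.\ 2.3 and Thm.\ 3.6]{ST1} and extension of scalars, $\mathcal{O}:=D(H,K)$ is the ring of holomorphic functions on an open unit disk over $K$. Let $Z$ be a coordinate and $\zeta$ a primitive $p$-th root of unity. The quotient $\mathcal{A}:=D(G,K)/(\delta_{(1,0)}-\zeta)$ is the symbol algebra over $\mathcal{O}$ with generators $u,v$ and relations $uv=\zeta vu$, $u^p=f_1$, $v^p=f_2$. Here $f_1,f_2\in\mathcal{O}^\times$ are the Dirac distributions at the two basis vectors of $po_L$. So $\mathcal{A}$ is an Azumaya algebra of degree $p$.

Let $\mathcal{O}_r$ be the affinoid algebra of the closed disk of radius $r\in|K^\times|$, $r<1$. It is a principal ideal domain. In it each $f_i$ is the product of a polynomial in $Z$ and the $p$-th power of a unit, because polynomials are dense and elements close to $1$ are $p$-th powers. Hence the generic fibre of $\mathcal{A}_r:=\mathcal{O}_r\otimes_{\mathcal{O}}\mathcal{A}$ is defined over $K(Z)$ and is split by Tsen's theorem. Being a maximal order in it, $\mathcal{A}_r$ is isomorphic to $M_p(\mathcal{O}_r)$. Up to isomorphism there is thus exactly one $\mathcal{A}_r$-module which is free of rank $p$ over $\mathcal{O}_r$. Along a sequence of radii increasing to $1$ these modules can therefore be glued to a vector bundle of rank $p$ with an action of $\mathcal{A}$. Since $K$ is spherically complete this bundle is free (\cite{La1,Gr}). Its global sections form the required module.
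\end{proof}

\appendix

\section{Quasi-abelian Tate algebras}

The adjective is borrowed from Schneider's appendix to \cite{Z}. For discretely valued norms the result below is part of the theory of filtered rings. Since we allow arbitrary values we give a direct proof, following Schreyer's proof of the syzygy theorem (\cite[\S15.5]{E}).

\begin{adefinition}\label{def:Tate}
A $K$-Banach algebra $S$ with submultiplicative norm is a quasi-abelian Tate algebra if it contains non-zero elements $z_1,\dots,z_d$ such that
\begin{itemize}
\item[(a)] the monomials $z^\alpha=z_1^{\alpha_1}\cdots z_d^{\alpha_d}$ form an orthogonal basis with $\|z^\alpha\|=\prod_i\|z_i\|^{\alpha_i}$, and
\item[(b)] $\|z_iz_j-z_jz_i\|<\|z_i\|\|z_j\|$ for all $i,j$.
\end{itemize}
\end{adefinition}

\begin{aproposition}\label{prop:Tate}
A quasi-abelian Tate algebra $S$ is a left and right noetherian domain. Every finitely generated $S$-module has a finite resolution by finitely generated free modules.
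\end{aproposition}

\begin{proof}
The opposite algebra is of the same type, so we only consider left modules. Successively transposing factors we find $\epsilon<1$ with
\begin{equation}\label{f:eps}
\|z^\beta z^\alpha-z^{\beta+\alpha}\|\le\epsilon\|z^{\beta+\alpha}\|\qquad\text{for all }\alpha,\beta.
\end{equation}

By an \emph{ordered module} we mean a free module $F=\bigoplus_{i=1}^rSb_i$ with the following data. It carries a norm $\|\sum a_ib_i\|=\max\|a_i\|\|b_i\|$ with arbitrary weights $\|b_i\|>0$. The set of exponents $\nu=(\alpha,i)\in\mathbb{N}_0^d\times\{1,\dots,r\}$ carries a well-ordering which is preserved by the translations $\beta+\nu:=(\beta+\alpha,i)$. We put $m_\nu:=z^\alpha b_i$. For $0\ne f=\sum c_\nu m_\nu$ we let $\lm(f)$ be the largest of the finitely many $\nu$ with $\|c_\nu m_\nu\|=\|f\|$. From \eqref{f:eps} we get
\begin{equation}\label{f:shift}
\|z^\beta f\|=\|z^\beta\|\|f\|\qquad\text{and}\qquad\lm(z^\beta f)=\beta+\lm(f).
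\end{equation}
Comparing coefficients also gives the following rule.
\begin{itemize}
\item[$(*)$] Let $(u_k)$ be a family tending to zero. Suppose that among its members of maximal norm one, $u\neq0$, has a strictly larger $\lm$ than all the others. Then $\sum u_k$ has the same norm and the same $\lm$ as $u$.
\end{itemize}
Applied to $af=\sum_\beta c_\beta z^\beta f$ in $F=S$, this shows that $\|af\|=\|a\|\|f\|$. So $S$ is a domain.

\textit{Step 1: Generators.} Let $M$ be a submodule of an ordered module $F$ and put $\mathcal{E}(M):=\lm(M\setminus\{0\})$. By \eqref{f:shift} this set is stable under translations. By Dickson's lemma it is generated by finitely many distinct exponents $\nu_j=\lm(f_j)$ with $f_1,\dots,f_k\in M$. For $\nu\in\mathcal{E}(M)$ write $\nu=\beta+\nu_j$ with $j$ as large as possible. We call $(\beta,j)$ the \emph{standard pair} of $\nu$ and put $v_\nu:=z^\beta f_j$. For all other $\nu$ we put $v_\nu:=m_\nu$.

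We claim that the $v_\nu$ form an orthogonal basis of $F$. They are orthogonal by $(*)$, since $\lm(v_\nu)=\nu$. Enlarge $\epsilon<1$ so that in each $f_j$ all terms of non-maximal norm have norm at most $\epsilon\|f_j\|$. By \eqref{f:eps} a suitable scalar multiple of $v_\nu$ then has the form
\[
m_\nu+\sum_{\nu'<\nu}c_{\nu'}m_{\nu'}+w,
\]
where the sum is finite, $\|c_{\nu'}m_{\nu'}\|\le\|m_\nu\|$, and $\|w\|\le\epsilon\|m_\nu\|$. By induction along the well-ordering, $m_\nu$ has distance at most $\epsilon\|m_\nu\|$ from the span of the $v_{\nu'}$. So every $f\in F$ has distance at most $\epsilon\|f\|$ from this span. Iterating shows that the span is dense, and the claim follows.

Expand $f\in M$ in this basis. Collecting terms we see that the part indexed by $\mathcal{E}(M)$ lies in $\sum_jSf_j$. The remaining part lies in $M$ and involves no $m_\nu$ with $\nu\in\mathcal{E}(M)$, so it is zero. Hence $M=\sum_jSf_j$, and the $v_\nu$ with $\nu\in\mathcal{E}(M)$ form an orthogonal basis of $M$. In particular $S$ is noetherian.

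\textit{Step 2: Relations.} Make $F':=\bigoplus_{j=1}^kSb'_j$ an ordered module as follows. Put $\|b'_j\|:=\|f_j\|$. Declare $(\beta,j)<(\beta',j')$ if $\beta+\nu_j<\beta'+\nu_{j'}$, or if these are equal and $j>j'$. The standard pair of $\nu$ is then the smallest pair lying over $\nu$. Let $M'$ be the kernel of the surjection $F'\to M$, $b'_j\mapsto f_j$. We claim that $\mathcal{E}(M')$ is the set of non-standard pairs.

Let $0\ne w\in F'$ be such that $\lm(w)$ is the standard pair of some $\nu$. All other terms of maximal norm in $w$ lie over exponents smaller than $\nu$. So the image of $w$ in $M$ is non-zero by \eqref{f:shift} and $(*)$. Conversely let $(\beta,j)$ be non-standard and expand $z^\beta f_j=\sum_{\nu\in\mathcal{E}(M)}c_\nu v_\nu$. We have $\|c_\nu v_\nu\|\le\|z^\beta f_j\|$, and by $(*)$ equality forces $\nu\le\beta+\nu_j$. Let $m'_\nu\in F'$ be the monomial given by the standard pair of $\nu$. Then $z^\beta b'_j-\sum c_\nu m'_\nu$ lies in $M'$, and its $\lm$ is $(\beta,j)$. This proves the claim.

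\textit{Step 3: Termination.} Write $\nu_j=(\alpha^{(j)},i_j)$. By Step 2 the set $\mathcal{E}(M')$ is generated by the pairs
\begin{equation}\label{f:generators}
\big(\max(0,\alpha^{(j')}-\alpha^{(j)}),\,j\big)\qquad\text{with $j'>j$ and $i_{j'}=i_j$},
\end{equation}
the maximum being taken coordinatewise. Suppose that the first $l$ coordinates of all $\alpha^{(j)}$ vanish; for $l=0$ this is no condition. If $l<d$, number the $f_j$ so that the $(l+1)$-st coordinate of $\alpha^{(j)}$ is non-increasing in $j$. Then the first $l+1$ coordinates vanish in \eqref{f:generators}, and we continue with $M'\subseteq F'$. If $l=d$, then the $i_j$ are distinct. In this case $M'=0$ and $M$ is free. So the procedure yields a finite free resolution of any submodule of a finitely generated free module, and hence of any finitely generated module.
\end{proof}

\end{document}
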